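\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Witt}{\mathbb W}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Frobenius lifts and $\lambda$-ring structures]{Postcritically finite Frobenius lifts and the $\lambda$-ring structures on $\Z[\![x]\!]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

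\begin{abstract}
We determine all $\lambda$-ring structures on $\Z[\![x]\!]$, which solves the one-variable case of a classification problem of Yau. Apart from the monomial structure, they are parametrized by the linear coefficients of the Adams operations, subject to explicit power residue conditions, together with a class in an explicit profinite group. The proof rests on a rigidity theorem that holds in any number of variables and assumes no commuting map. A postcritically finite lift of Frobenius over $\Zp$, with nonsingular derivative at its fixed point, is the quotient of an isogeny of a formal torus by a finite reflection group.
\end{abstract}

\maketitle

\section{Introduction}

A $\lambda$-ring structure on a torsion-free ring amounts to a commuting family of lifts of Frobenius, one for each prime. On $\Z[\![x]\!]$, such a family defines a dynamical system on the open $p$-adic unit disc for every $p$. In this note we classify these families by following their critical points. Commutativity forces the critical orbits to be finite, finite critical orbits produce a Galois cover of the disc, and the cover turns out to be a formal group.

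\subsection{Notation and motivation}

The letters $p$ and $\ell$ denote primes. A ring homomorphism $\Z[\![x]\!]\to\Z$ is surjective, so it kills the Jacobson radical $(x)$. Every endomorphism of $\Z[\![x]\!]$ is therefore given by substituting a series without constant term. By Wilkerson's theorem \cite{Wilkerson}, a $\lambda$-ring structure on $\Z[\![x]\!]$ is thus a family of series $\psi_p\in x\Z[\![x]\!]$ with
$$\psi_p\circ\psi_\ell=\psi_\ell\circ\psi_p\qquad\text{and}\qquad\psi_p(x)\equiv x^p \bmod p.$$
In particular, every structure is filtered for the $x$-adic filtration. Two structures are isomorphic when they are conjugate by a series $\pm x+\cdots\in\Z[\![x]\!]$. We call the integers $b_p=\psi_p'(0)\in p\Z$ the {\sl multipliers} of the structure.

For polynomials, the classification is due to Clauwens \cite{Clauwens}.

\begin{thm}
Up to isomorphism, $\Z[x]$ has exactly two $\lambda$-ring structures, given by the monomials and by the Chebyshev polynomials.
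\end{thm}

Power series allow many more. The $K$-theory rings of Rector's spaces in the genus of $BS^3$ give uncountably many structures with $b_p=p^2$ \cite{Rector,Notbohm}. Yau constructed a universal ring for these structures \cite{Yau:Moduli} and showed that $K(\mathbb{CP}^\infty)$ is the only one with $b_p=p$ \cite{Yau:Zx}. In the introduction to \cite{Yau:Real} he poses the problem of classifying the $\lambda$-ring structures on power series rings and their truncations, and of deciding which ones come from spaces. The complete classifications given there are for $\Z[x]/(x^2)$ and $\Z[x]/(x^3)$.

Let $e_p$ be the number of roots of unity in $\Zp$. We call a sequence $(b_p)$ of nonzero integers {\sl admissible} when, for every $p$,
\begin{itemize}
\item $m_p=v_p(b_p)$ is a positive divisor of $e_p$; and
\item every $b_\ell$, including $b_p$, is an $m_p$-th power in $\Zp$.
\end{itemize}

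\begin{mainthm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item A $\lambda$-ring structure on $\Z[\![x]\!]$ with some multiplier equal to zero is isomorphic to the structure $\psi_p(x)=x^p$.
\item The multipliers of any other structure form an admissible sequence.
\item If $(b_p)$ is admissible, then the isomorphism classes of structures with multipliers $(b_p)$ are in bijection with
$$\Bigl(\prod_p \Zp^\times/(\Zp^\times)^{m_p}\Bigr)\Big/\{\pm1\}.$$
\end{enumerate}
\end{mainthm}

For example, a sequence with all $m_p=1$ belongs to exactly one structure, and $b_p=p^r$ is impossible for $r\geq3$. If $b_7=7^3$, while $v_\ell(b_\ell)=1$ and $b_\ell\equiv1 \bmod 7$ for $\ell\neq7$, then there are exactly three structures.

At a single prime we are in the setting of Lubin's $p$-adic dynamical systems \cite{Lubin}. Specter \cite{Specter} proved that a series of Weierstrass degree $p$ over $\Zp$ is an endomorphism of a formal group if its multiplier is a uniformizer and it commutes with an automorphism of infinite order. Debaisieux \cite{Debaisieux} treats height one over finite extensions of $\Qp$ when the iterated roots are simple, and Berger \cite{Berger} obtains semiconjugacies to formal group endomorphisms in certain other cases. In our situation the roots may be multiple, and no $\psi_\ell$ need be invertible over $\Zp$. We use instead a criterion that involves only one map. We prove it in $n$ variables.

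Fix $p$. Let $k=\overline{\mathbb F}_p$, let $\OO=\Witt(k)$ be its ring of Witt vectors, with Frobenius $\sigma$, and let $K$ be an algebraic closure of $\OO[1/p]$, with valuation $v$ normalized by $v(p)=1$. Put
$$R=\OO[\![x_1,\dots,x_n]\!],\quad I=(x_1,\dots,x_n),\quad F=\Frac R,\quad X=\Spec R[1/p].$$
A {\sl stable Frobenius lift} is a tuple $f=(f_1,\dots,f_n)$ of series over $\Zp$, without constant terms, such that $f_i\equiv x_i^p \bmod p$ and the Jacobian determinant $J$ satisfies $J(0)\neq0$. Let $f^*$ be the corresponding $\OO$-linear substitution on $R$, let $\sigma$ act on coefficients, and put $\varphi=\sigma f^*=f^*\sigma$. Then $\varphi(r)\equiv r^p \bmod p$ for all $r\in R$. We also write $f$ and $\varphi$ for the induced maps $X\to X$, which are finite and flat of degree $p^n$. We call $f$ {\sl postcritically finite} if the images of the locus $J=0$ under all iterates of $f$ lie in one proper closed subset of $X$.

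For a free $\Zp$-module $M$ of finite rank, $\OO[\![M]\!]$ denotes the completed group algebra. It is the ring of functions on a formal torus.

\begin{thm}\label{thm:pcf}
A stable Frobenius lift $f$ in $n$ variables is postcritically finite if and only if there exist a module $M\cong\Zp^n$, a finite reflection group $W\subset\GL(M)$, an element $\gamma\in\GL(M)$ normalizing $W$, and an isomorphism of $\OO$-algebras
$$R\cong\OO[\![M]\!]^W$$
under which $f^*$ is the $\OO$-linear map induced by $p\gamma$, and $\varphi$ is the $\sigma$-linear map induced by $p$.
\end{thm}

Here a reflection is an element of finite order fixing a hyperplane. For $n\geq2$ we do not know whether the Adams operations of a $\lambda$-ring structure must be postcritically finite, and we do not claim a classification of such structures.

\begin{remark}
Section \ref{sec:critical} shows that a postcritically finite $f$ is a self-covering of an orbifold, in the sense familiar from complex dynamics \cite{DH}. Section \ref{sec:cover} deduces that the differential forms with $\varphi(\omega)=p\omega$ are algebraic, and identifies the cover that they generate. These forms and their multiplicative coordinates come from \cite{Deligne} and \cite[Chapter III]{Mochizuki}, and covers that trivialize their reductions are used in \cite{AWZ}. Sections \ref{sec:one} and \ref{sec:main} return to one variable.
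\end{remark}

\section{Critical divisors and iterated roots}\label{sec:critical}

Throughout this section and the next, $f$ is a stable Frobenius lift. A {\sl divisor} means a prime divisor of $X$, and so corresponds to a prime element of $R$ other than $p$. Modules of differentials of complete local $\OO$-algebras are always the continuous ones. We write $\Omega=\bigoplus R\,dx_i$.

Suppose $A$ is a ring without $p$-torsion, equipped with a lift $\varphi$ of Frobenius, and $\kappa$ is a perfect field of characteristic $p$. Every homomorphism $A\to\kappa$ has a unique lift $s:A\to\Witt(\kappa)$ with $s\varphi=\sigma s$ \cite{Joyal}. We call it the {\sl Teichm\"uller lift}. For the residue map of $R$, it is evaluation at the origin.

\begin{lemma}\label{lem:teich}
Let $\mathfrak q$ be a prime of $A$ that maps to zero in $\kappa$. If $p\notin\mathfrak q$ and $\varphi^a(\mathfrak q)\subseteq\mathfrak q$ for some $a\geq1$, then $s(\mathfrak q)=0$. In particular, every $\varphi$-periodic irreducible closed subset of $X$ contains the origin.
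\end{lemma}

\begin{proof}
Otherwise choose $r\in\mathfrak q$ with $v(s(r))$ minimal; this valuation is positive. The element $(\varphi^a(r)-r^{p^a})/p$ lies in $\mathfrak q$, and its image has valuation $v(s(r))-1$.
\end{proof}

\begin{lemma}\label{lem:cartier}
Let $A$ be a complete Noetherian local domain of dimension $m+1$, flat over $\OO$ and with residue field $k$. Let $V$ be a localization of $A$ that is a discrete valuation ring with uniformizer $p$. Suppose that a $\sigma$-linear local endomorphism $\varphi$ of $A$ induces a lift of Frobenius on $V$. Then $\Omega_V=V\otimes_A\Omega_A$ is free of rank $m$, and $p^{-1}\varphi$ carries bases of $\Omega_V$ to bases.
\end{lemma}

\begin{proof}
Both the generic rank of $\Omega_V$ and the dimension of $\Omega_V/p=\Omega_{V/p}$ equal $m$. Hence $\Omega_V$ is free on $dz_1,\dots,dz_m$, where the $z_i$ lift a $p$-basis of $V/p$. The form $p^{-1}\varphi(dz_i)$ is $z_i^{p-1}dz_i$ plus an exact form. The wedge product of these forms is therefore $(z_1\cdots z_m)^{p-1}dz_1\wedge\cdots\wedge dz_m$ plus an exact form, which is nonzero modulo $p$ by the Cartier isomorphism.
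\end{proof}

Taking $V=R_{(p)}$, we may write $J=p^nJ_0$ with $p\nmid J_0$. If $e_D$ is the ramification index of $f$, or equivalently of $\varphi$, along a divisor $D$, then $J_0$ has order $e_D-1$ along $D$.

\begin{lemma}\label{lem:exceptional}
If $Z\subsetneq X$ is closed and $\varphi^{-1}(Z)\subseteq Z$, then $Z$ is empty. Consequently, the roots of the iterates of $f$ are Zariski dense in $X$.
\end{lemma}

\begin{proof}
Suppose $Z$ is nonempty. The preimage of a component of $Z$ of maximal dimension is a nonempty union of such components, each mapping onto it. So $\varphi$ permutes these components, and each of them, say $Z_1$, satisfies $\varphi^{-a}(Z_1)=Z_1$ for some $a\geq1$. By Lemma \ref{lem:teich}, $Z_1$ contains the origin, where $\varphi^a$ is \'etale. Hence $\varphi^a$ is \'etale at the generic point of $Z_1$, and the degree $d$ of $\varphi^a:Z_1\to Z_1$ is $p^{an}$.

On the other hand, let $A$ be the quotient domain of $R$ corresponding to $Z_1$. It has dimension $m+1$ with $m<n$. Let $\mathfrak p$ be a minimal prime of $pA$, let $\kappa$ be its residue field, and let $l$ be the length of $A_{\mathfrak p}/p$. Through $\varphi^a$, the ring $A_{\mathfrak p}$ is a finite torsion-free module of rank $d$ over itself, so its reduction modulo $p$ has length $dl$. That length also equals $[\kappa:\kappa^{p^a}]\,l=p^{am}l$. Thus $d=p^{am}$, a contradiction.

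The set of iterated roots equals its own preimage under $\varphi$. Since $\varphi$ is open, the same is true of its closure.
\end{proof}

\subsection{The ramification of $f$}

From now until the end of Section \ref{sec:cover}, assume that $f$ is postcritically finite. Since $f$ is defined over $\Zp$, every component of $J=0$ has a finite forward orbit under $\varphi$. Let $\mathcal P$ be the finite set of $\varphi$-periodic divisors in these orbits. The {\sl level} of a divisor $D$ is the least $j\geq0$ with $\varphi^j(D)\in\mathcal P$, if there is one. We then say that $D$ {\sl belongs to} $\varphi^j(D)$.

\begin{prop}\label{prop:unique}
Every $P\in\mathcal P$ is fixed by $\varphi$, and for each $j\geq0$ exactly one divisor of level $j$ belongs to $P$.
\end{prop}

\begin{proof}
Let $g$ be an equation of $P$, and let $\mathfrak p$ be a minimal prime of $(g,p)$. It has height two. Let $\kappa$ be the perfection of its residue field, and let $s:R\to\Witt(\kappa)$ be the Teichm\"uller lift. By Lemma \ref{lem:teich}, $(g)\subseteq\ker s\subsetneq\mathfrak p$, so $\ker s=(g)$. The same argument applies to any periodic divisor whose equation lies in $\mathfrak p$, so $P$ is the only such divisor.

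The map $\varphi$ is the identity on the space $\Spec R/p$. Hence $\varphi(P)=P$, and likewise every member of $\mathcal P$ is fixed. By going up, the equation of a divisor of finite level lies in $\mathfrak p$ if and only if the divisor belongs to $P$.

Write $\varphi(g)=gc$. We first show that
\begin{equation}\label{eq:jac}
v(s(J))=v(s(c))+n-1.
\end{equation}
Both sides are finite, since $P$ contains the origin and so $e_P=1$. The valuation ring $V$ of $v\circ s$ on $\Frac(R/g)$ is a localization of the normalization of $R/g$ at a prime of height one. It has uniformizer $p$, and $\varphi$ lifts Frobenius on it, because $s$ embeds it in $\Witt(\kappa)$. By Lemma \ref{lem:cartier}, every nonzero $(n-1)$-form $\eta$ over $\Frac V$ has $\varphi(\eta)/\eta$ of valuation $n-1$. Take for $\eta$ the residue of $dx_1\wedge\cdots\wedge dx_n/g$ along $P$. Then $c\,\varphi(\eta)=J\eta$, which gives \eqref{eq:jac}.

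Now take $j$ at least as large as the level of every component of $J=0$. Let $gh$ be the product of the equations of all divisors of level at most $j$, and let $E$ be the product of the equations of those of level $j+1$. Comparing orders along each divisor and along $p$ gives
$$\varphi(gh)=(\text{unit})\cdot J_0\cdot gh\cdot E.$$
Cancel $g$ and apply $v\circ s$. Since $s(\varphi(h))=\sigma(s(h))\neq0$, we obtain
$$v(s(E))=v(s(c))-v(s(J_0))=1,$$
by \eqref{eq:jac} and the relation $J=p^nJ_0$. A prime factor of $E$ contributes a positive integer to $v(s(E))$ if it lies in $\mathfrak p$, and contributes zero otherwise. So exactly one divisor of level $j+1$ belongs to $P$. Every divisor of positive level is the image of a divisor of the next level, so the same holds at all lower levels.
\end{proof}

\begin{cor}\label{cor:nu}
There is a $\sigma$-invariant function $\nu$ from divisors to positive integers, equal to $1$ on all but finitely many, such that
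$$\nu(\varphi(D))=\nu(f(D))=e_D\,\nu(D)\quad\text{for every divisor }D.$$
\end{cor}

\begin{proof}
Let $P=D_0,D_1,D_2,\dots$ be the divisors belonging to $P\in\mathcal P$, indexed by level. Put $\nu(D_j)=\prod_{i>j}e_{D_i}$. Put $\nu=1$ on divisors without a level; $f$ is unramified along these. The formula for $\varphi$ holds because $e_P=1$. The construction is invariant under $\sigma$, which gives the formula for $f$.
\end{proof}

For a divisor $D$ with equation $g$, let $O_D$ be the strict henselization of $R_{(g)}$ with $\tau=g^{1/\nu(D)}$ adjoined. Let $\Omega(O_D)$ be the $O_D$-module spanned by the differentials of its elements. It is free on $d\tau$ and $n-1$ of the $dx_i$.

A strictly henselian discrete valuation ring of residue characteristic zero has one extension of each degree. Corollary \ref{cor:nu} therefore says that $\varphi$ and $f^*$ extend to isomorphisms
\begin{equation}\label{eq:orb}
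O_{\varphi(D)}\xrightarrow{\ \sim\ }O_D\qquad\text{and}\qquad O_{f(D)}\xrightarrow{\ \sim\ }O_D.
\end{equation}
These identify the corresponding modules of differentials.

\subsection{A uniformization at the origin}

Let $A=K[\![x_1,\dots,x_n]\!]$, which is flat over $R$. A prime $\mathfrak d$ of $A$ of height one contracts either to $0$ or to the ideal $(g)$ of a divisor $D$. Put $\nu(\mathfrak d)=1$ in the first case and $\nu(\mathfrak d)=\nu(D)$ in the second. In the second case $g$ has order one along $\mathfrak d$, because some partial derivative of $g$ is not divisible by $g$. The same remarks on contraction and order apply to Taylor expansion at any $K$-point of the open polydisc.

\begin{lemma}\label{lem:uniform}
There is a power series ring $\tilde A=K[\![y_1,\dots,y_n]\!]$, finite and generically Galois over $A$, with ramification index $\nu(\mathfrak d)$ above each $\mathfrak d$. The automorphism $f^*$ of $A$ extends to $\tilde A$.
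\end{lemma}

\begin{proof}
By Lemma \ref{lem:exceptional}, some iterate $f^{\circ N}$ has a root $\alpha$ that lies on no divisor with $\nu>1$. Regard $\tilde A=K[\![x-\alpha]\!]$ as a finite extension of $A$ through $f^{\circ N}$. Its ramification indices can be read from the Jacobian of $f^{\circ N}$. By Corollary \ref{cor:nu}, every prime above $\mathfrak d$ has index $\nu(\mathfrak d)$.

Suppose that two power series rings with this ramification lie in one algebraic closure of $\Frac A$. By Abhyankar's lemma, the normalization of their compositum is unramified in codimension one over each of them. It is then \'etale over each by purity of the branch locus, and so equals each. This uniqueness shows that $\tilde A$ is Galois. It also shows that $f^*$ extends, since $f$ is unramified along the divisors through the origin and therefore preserves $\nu$ on $A$.
\end{proof}

\section{Galois covers and formal tori}\label{sec:cover}

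Let $\EE$ be the completion of the maximal unramified extension of the completion of $R_{(p)}$. The map $\varphi$ extends uniquely to a lift of Frobenius on $\EE$, and the derivation $d$ extends to $\EE\to\EE\otimes\Omega$. Put
$$M=\{\omega\in\EE\otimes_R\Omega\mid\varphi(\omega)=p\omega\}.$$
A finite free $\EE$-module with a $\varphi$-linear map that carries bases to bases has a basis of fixed vectors \cite[Proposition 4.1.1]{Katz}. By Lemma \ref{lem:cartier}, $M$ therefore has a $\Zp$-basis $\omega_1,\dots,\omega_n$ that is also an $\EE$-basis of $\EE\otimes\Omega$. It follows that the fixed vectors of $p^{-m}\varphi$ on $\EE\otimes\Sym^m\Omega$ form $\Sym^mM$.

In this section we show that the coefficients of the $\omega_i$ generate the function field of a formal torus.

\subsection{Proof that the $\omega_i$ are algebraic}

\begin{prop}\label{prop:algebraic}
The coefficients of $\omega_1,\dots,\omega_n$ in the basis $dx_1,\dots,dx_n$ are algebraic over $F$.
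\end{prop}

\begin{proof}
Let $N_m$ consist of the elements of $F\otimes\Sym^m\Omega$ that are integral at $(p)$ and lie in $\Sym^m\Omega(O_D)$ for every divisor $D$. It is a finitely generated reflexive $R$-module. At a divisor $D$ with equation $g$, it has a basis consisting of the tensors
$$g^{-\lfloor a(1-1/\nu(D))\rfloor}(dg)^a\cdot(\text{a monomial of degree $m-a$ in $n-1$ of the $dx_i$}).$$
By \eqref{eq:orb}, $N_m$ is stable under $p^{-m}f^*$ and under $\Phi=p^{-m}\varphi$. Also, $\sigma$ acts on it bijectively.

Let $G$ be the Galois group of $\tilde A$ over $A$, and let $U$ be the cotangent space of $\tilde A$. The $A$-modules $A\otimes_RN_m$ and $(\Sym^m\Omega_{\tilde A})^G$ are reflexive and have the same basis at each prime of height one, so they are equal. Evaluation at $y=0$ thus gives surjections
$$\mathrm{ev}:K\otimes_\OO N_m/IN_m\longrightarrow(\Sym^mU)^G,$$
compatible with products and with $f^*$.

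We claim that every eigenvalue $\mu$ of $f^*$ on $U$ has valuation $1$. Let $y$ be a corresponding eigenvector. Since $f^*$ normalizes $G$, the product $\prod_{h\in G}h(y)$ is an eigenvector in $(\Sym^{|G|}U)^G$ with eigenvalue $\mu^{|G|}$. The eigenvalues of $p^{-m}f^*$ on $K\otimes N_m/IN_m$ are integral, so $v(\mu)\geq1$.

For the other inequality, let $a$ be a common multiple of the values of $\nu$, let $g_D$ be an equation of $D$, and put
$$\varpi=(dx_1\wedge\cdots\wedge dx_n)^{\otimes a}\Big/\prod_Dg_D^{\,a(1-1/\nu(D))}.$$
By Corollary \ref{cor:nu}, $f^*\varpi/\varpi$ has order zero along every divisor, so it is $p^{na}$ times a unit of $R$. Over $\tilde A$, the tensor $\varpi$ is a unit multiple of $(dy_1\wedge\cdots\wedge dy_n)^{\otimes a}$. Evaluating at $y=0$ shows that the determinant of $f^*$ on $U$ has valuation $n$. The claim follows.

Thus $p^{-m}f^*$ has unit eigenvalues on $(\Sym^mU)^G$. Since $\sigma$ is bijective on $N_m/IN_m$ and commutes with $f^*$, the slope zero part of $\Phi$ on $(N_m/IN_m)[1/p]$ is the part on which $p^{-m}f^*$ has unit eigenvalues. By the Dieudonn\'e--Manin theorem it is spanned by fixed vectors of $\Phi$. Each of these lifts to a fixed vector in $N_m[1/p]$. Indeed, $\Phi^j(IN_m)\subseteq\varphi^j(I)N_m$ tends to zero $(p,I)$-adically, so $1-\Phi$ is bijective on $IN_m$.

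The images of the $\Phi$-fixed vectors of all degrees therefore span $(\Sym U)^G$, which has transcendence degree $n$ over $K$. Choose homogeneous fixed vectors $\beta_1,\dots,\beta_n$ with algebraically independent images. They are algebraically independent elements of $\Qp[\omega_1,\dots,\omega_n]$. Hence each $\omega_i$ is algebraic over $\Qp(\beta_1,\dots,\beta_n)$, and so satisfies a nonzero polynomial equation over the polynomial ring $F[dx_1,\dots,dx_n]$. Specializing $(dx_1,\dots,dx_n)$ to $n$ linearly independent rational vectors at which the leading coefficient does not vanish gives the result.
\end{proof}

\subsection{Proof that the cover is Galois}

Let $F'\subset\EE[1/p]$ be the finite extension of $F$ generated by these coefficients. Let $R'$ be the integral closure of $R$ in $F'$. It is a complete normal local domain with residue field $k$, and it is finite over $R$. The equations $\varphi(\omega_i)=p\omega_i$ show that $\varphi(F')\subseteq F'$. So $\varphi$ is a finite endomorphism of $R'$, of degree $p^n$.

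We will use the following consequence of Swanson's theorem \cite{Swanson}; see \cite[Section 3]{DDGHN}. If $\mathfrak Q$ is a prime of a complete Noetherian local domain, then there is a constant $c$ such that the symbolic powers satisfy $\mathfrak Q^{(cj)}\subseteq\mathfrak Q^j$ for all $j$.

\begin{prop}\label{prop:galois}
The ideal $pR'$ is prime, and $\varphi$ is a lift of Frobenius on $R'$. The extension $F'/F$ is Galois. Its group $W$ commutes with $\varphi$ and acts faithfully on $M$.
\end{prop}

\begin{proof}
Let $\mathfrak P=R'\cap p\EE$. Then $R'_{\mathfrak P}=F'\cap\EE$ has uniformizer $p$, and $\varphi$ is Frobenius modulo $\mathfrak P$. For the first sentence it suffices to show that $pR'$ has no other minimal prime $\mathfrak Q$.

Suppose it has one. The map $\varphi$ permutes the minimal primes of $pR'$, so some $\varphi^a$ fixes them all. Put $q=p^a$, and define
$$\Nm=\varphi^{-a}\circ N_{F'/\varphi^a(F')}:R'\to R'.$$
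Under $\varphi^a$, each of these primes is the only prime above itself. Its ramification index is $1$, because $\varphi(p)=p$. Hence $v_{\mathfrak Q}(\Nm r)=q^nv_{\mathfrak Q}(r)$. At $\mathfrak P$, the residue extension is given by the $q$-th power map and has degree $q^n$, so $\Nm r\equiv r^{q^{n-1}}\bmod\mathfrak P$.

Choose $r\in\mathfrak Q\setminus\mathfrak P$ and apply $\Nm$ to it $j$ times. We obtain elements
$$r_j\in\mathfrak Q^{(q^{nj})}\subseteq\mathfrak Q^{\lfloor q^{nj}/c\rfloor}\qquad\text{with}\qquad r_j\equiv r^{q^{(n-1)j}}\bmod\mathfrak P.$$
Let $w$ be a discrete valuation dominating the local domain $R'/\mathfrak P$. Then $q^{(n-1)j}w(r)\geq\lfloor q^{nj}/c\rfloor$ for all $j$, which is impossible.

Let $\hat F$ be the completion of $F$ at $(p)$. The unramified Galois group of $\hat F$ acts on $\EE$ and commutes with $\varphi$, so it preserves $M$ and $F'$. An element acts trivially on $M$ exactly when it acts trivially on $F'$. Let $W$ be the common image, which is the Galois group of $\hat FF'/\hat F$. As $\mathfrak P$ is the only prime above $p$, we have $[F':F]=[\hat FF':\hat F]=|W|$.
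\end{proof}

\subsection{The formal torus}

Define derivations $\partial_1,\dots,\partial_n$ of $\EE$ by $dr=\sum\partial_i(r)\omega_i$. They preserve $F'$ and satisfy $\partial_i\varphi=p\varphi\partial_i$. We have $\varphi(d\omega_i)=p\,d\omega_i$, while $\varphi$ is divisible by $p^2$ on $2$-forms. So $d\omega_i=0$, and the $\partial_i$ commute. For a multi-index $a$, write $\binom{\partial}{a}=\prod_i\binom{\partial_i}{a_i}$.

\begin{lemma}\label{lem:binomial}
The operators $\binom{\partial}{a}$ preserve $R'$.
\end{lemma}

\begin{proof}
Since $R'$ is normal, it suffices to consider its localizations at primes of height one.

Call a divisor $D$ {\sl good} if there is an $F$-embedding $\iota:F'\to\Frac O_D$ under which the $\omega_i$ form a basis of $\Omega(O_D)$. By Proposition \ref{prop:galois}, every $F$-embedding then has this property. All but finitely many divisors are good. Suppose $D$ is good, and let $\theta:O_{\varphi(D)}\to O_D$ be the isomorphism in \eqref{eq:orb}. Then $\theta^{-1}\iota\varphi$ is an $F$-embedding that sends $\omega_i$ to $p\,\theta^{-1}(\iota\omega_i)$, so $\varphi(D)$ is good. Applying Lemma \ref{lem:exceptional} to the union of the remaining divisors shows that every divisor is good. Hence the $\partial_i$ preserve each localization of $R'$ at a prime of height one other than $pR'$. These localizations contain $\Q$, so the $\binom{\partial}{a}$ preserve them too.

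It remains to show that the operators preserve $\EE$. This is the usual construction of multiplicative coordinates by Dwork's lemma. Let $\kappa$ be an algebraic closure of $\EE/p$, and let $s:\EE\to\Witt(\kappa)$ be the Teichm\"uller lift. The divided partial derivatives in $x$ extend to $\EE$. Taylor expansion at $s$ therefore gives a homomorphism $\EE\to\Witt(\kappa)[\![y]\!]$ with $x_i\mapsto s(x_i)+y_i$. It intertwines $\varphi$ with a lift of Frobenius on $\Witt(\kappa)[\![y]\!]$ that preserves $(y)$.

The closed form $\omega_i$ becomes $d\log Q_i$ for a unique $Q_i\in\Witt(\kappa)[1/p][\![y]\!]$ with constant term $1$, and $\varphi(Q_i)=Q_i^p$. The linear terms of the $Q_i$ form an integral basis of the linear forms. Suppose that $Q_i$ is integral in degrees less than $m$, where $m\geq2$, and let $H$ be its part of degree $m$. Comparing terms of degree $m$ shows that $H-p^{-1}\varphi_1(H)$ is integral, where $\varphi_1$ is the linear part of $\varphi$. Since $\varphi_1$ is divisible by $p^m$ on forms of degree $m$, it follows that $H$ is integral.

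So the $Q_i-1$ are coordinates on $\Witt(\kappa)[\![y]\!]$, in which $\partial_i=Q_i\,\partial/\partial Q_i$. The binomials in these operators preserve $\Witt(\kappa)[\![Q-1]\!]$. Setting $y=0$ gives $s(\binom{\partial}{a}r)\in\Witt(\kappa)$ for $r\in\EE$, and so $\binom{\partial}{a}r\in\EE$.
\end{proof}

\begin{lemma}\label{lem:free}
The determinants $\det(\partial_ir_j)$, for $r_1,\dots,r_n\in R'$, generate the unit ideal of $R'[1/p]$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak j$ that they generate is nonzero and stable under $W$. It is stable under the $\partial_i$ because these commute. The ideal generated by $\varphi(\mathfrak j)$ is then stable under the $\partial_i$. In characteristic zero, the same holds for each of its minimal primes $\mathfrak n$. Since $\mathfrak n\neq0$, the module of differentials of $R'[1/p]/\mathfrak n$ has rank less than $n$. Hence the $\partial_i$ are linearly dependent on this quotient, and $\mathfrak j\subseteq\mathfrak n$.

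Thus the zero set of $\mathfrak j$ contains its own preimage under $\varphi$. Being $W$-stable, it is the inverse image of a proper closed subset of $X$ with the same property. By Lemma \ref{lem:exceptional} it is empty.
\end{proof}

Let $\varepsilon:R'\to\OO$ be the Teichm\"uller lift of the residue map. Write
$$\Lambda=\OO[\![M]\!]=\OO[\![t_1-1,\dots,t_n-1]\!],$$
where $t_i=[\omega_i]$, and give $\Lambda$ the lift of Frobenius with $\varphi(t_i)=t_i^p$. By Lemma \ref{lem:binomial} we may define $\rho:R'\to\Lambda$ by
$$\rho(r)=\sum_a\varepsilon\Bigl(\binom{\partial}{a}r\Bigr)(t-1)^a=\sum_a\varepsilon(\partial^ar)\frac{(\log t)^a}{a!}.$$
The second formula shows that $\rho$ is a local homomorphism of $\OO$-algebras that does not depend on the basis of $M$. It commutes with $\varphi$ and $W$, and it carries $\partial_i$ to $t_i\,\partial/\partial t_i$.

\begin{prop}\label{prop:torus}
The map $\rho$ is an isomorphism onto $\OO[\![M_0]\!]$ for some subgroup $M_0$ of finite index in $M$.
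\end{prop}

\begin{proof}
We first show that $\rho$ is finite. Let $\mathfrak a$ be the augmentation ideal of $\Lambda$, and let $\mathfrak b\subseteq\mathfrak a$ be the ideal generated by $\rho(\ker\varepsilon)$. By Lemma \ref{lem:free}, $\mathfrak b$ generates the maximal ideal of $\Lambda_{\mathfrak a}$.

Let $\mathfrak n$ be a prime containing $\mathfrak b$ and $p$. Let $s$ be the Teichm\"uller lift of the map from $\Lambda$ to the perfection of the residue field of $\mathfrak n$. Uniqueness of such lifts gives $s\rho=\varepsilon$, so $\mathfrak b\subseteq\ker s$. By Lemma \ref{lem:teich}, applied to the residue map of $\Lambda$, we have $\ker s\subseteq\mathfrak a$. Hence $\mathfrak a=\ker s\subseteq\mathfrak n$, and $\mathfrak n$ is maximal.

So $\Lambda/(\mathfrak b,p)$ has finite length, and $\rho$ is finite by completeness. Both rings are domains of dimension $n+1$, so $\rho$ is injective. We regard $R'$ as a closed subring of $\Lambda$. The prime $R'\cap p\Lambda$ has height one, so it equals $pR'$ by Proposition \ref{prop:galois}.

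Now view $\Lambda$ as the ring of $\OO$-valued measures on $M$. The operator $\binom{\partial}{a}$ is multiplication by a binomial function on $M$. By Mahler's theorem, $R'$ is therefore stable under restriction of measures to compact open sets. Let
$$M_0=\{\omega\in M\mid[\omega]\in R'\}.$$
This is a closed submonoid of a compact group, hence a subgroup, and $\OO[\![M_0]\!]\subseteq R'$.

Suppose $\mu\in R'$ and $\mu(C)$ is a unit for some coset $C$ of an open subgroup. By additivity, there are nested cosets $C\supset C_1\supset C_2\supset\cdots$, shrinking to a point $\omega$, with every $\mu(C_j)$ a unit. The measures $\mu|_{C_j}/\mu(C_j)$ lie in $R'$ and converge to $[\omega]$. So $C$ meets $M_0$.

Thus the reduction of every $\mu\in R'$ modulo $p$ is supported on $M_0$. It follows that
$$R'=\OO[\![M_0]\!]+(R'\cap p\Lambda)=\OO[\![M_0]\!]+pR',$$
and so $R'=\OO[\![M_0]\!]$. Comparing dimensions shows that $M_0$ has rank $n$.
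\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pcf}]
Since $R$ is normal, $R=(R')^W=\OO[\![M_0]\!]^W$. The completion of $R[1/p]$ at the origin is regular, and it is the ring of invariants of the linear action of $W$ on power series in the $\log t_i$. By the Chevalley--Shephard--Todd theorem, $W$ is a reflection group.

Extend $\sigma$ to an automorphism of $\EE$. It commutes with $\varphi$, by the uniqueness of the extension of $\varphi$. So it preserves $M$ and $R'$, and it normalizes $W$. Let $\gamma^{-1}$ be its action on $M$. Under $\rho$ it becomes the $\sigma$-linear map induced by $\gamma^{-1}$, and in particular $\gamma$ preserves $M_0$. Then $f^*=\varphi\sigma^{-1}$ is induced by $p\gamma$. This gives the required description, with $M_0$ in place of $M$.

Conversely, suppose that a stable Frobenius lift has such a description. The isogeny given by $p\gamma$ is \'etale in characteristic zero, so the critical values of $f$ lie in the branch locus of the quotient by $W$. That locus is mapped into itself by $f$, because $\gamma$ normalizes $W$.
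\end{proof}

\section{Commuting series in one variable}\label{sec:one}

In this section $n=1$, and $f\in\Zp[\![x]\!]$ is a stable Frobenius lift with $b=f'(0)$. We recall some facts from \cite[Sections 1 and 2]{Lubin}. There is a unique series $L_f=x+\cdots\in\Qp[\![x]\!]$ with $L_f\circ f=bL_f$, called the {\sl logarithm} of $f$. It is the limit of $f^{\circ j}/b^j$ on the open unit disc, and its zeros there are the roots of the iterates of $f$. The series in $x\Qp[\![x]\!]$ that commute with $f$ are the series $[c]_f=L_f^{\circ-1}(cL_f)$ for $c\in\Qp$.

\begin{lemma}\label{lem:pigeon}
Let $S$ be a nonempty subset of a multiplicative abelian group, contained in finitely many cosets of the subgroup generated by $b$. If $c^{-1}S\subseteq S$, then some positive power of $c$ is a power of $b$.
\end{lemma}

\begin{proof}
For $s\in S$, two of the elements $sc^{-j}$ lie in the same coset.
\end{proof}

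\begin{prop}\label{prop:commute}
Suppose $[c]_f\in\Zp[\![x]\!]$ for some $c\neq0$ such that no positive power of $c$ is a power of $b$. Then $f$ is postcritically finite.
\end{prop}

\begin{proof}
Put $u=[c]_f$. If $u=p^au_1$ with $a\geq1$ and $p\nmid u_1$, then $p^{a+1}$ divides $f\circ u$ but not $u\circ f$. So $p\nmid u$, and by Weierstrass preparation $u$ maps the open unit disc over $\overline{\Q}_p$ onto itself.

Let $S$ be the set of nonzero critical values of $L_f$ on this disc. Since $L_f'=\prod_{j\geq0}(f'\circ f^{\circ j})/b$, a point is critical for $L_f$ exactly when its forward orbit contains a critical point of $f$. There are finitely many of the latter, so $S$ lies in finitely many cosets of the group generated by $b$.

Suppose $\alpha$ is critical for $L_f$, and choose $\alpha'$ with $u(\alpha')=\alpha$. Differentiating $L_f\circ u=cL_f$ shows that $\alpha'$ is critical, and $L_f(\alpha')=L_f(\alpha)/c$. Thus $c^{-1}S\subseteq S$, and $S$ is empty by Lemma \ref{lem:pigeon}. Every critical point of $f$ is therefore a zero of $L_f$, and so its orbit ends at $0$.
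\end{proof}

Suppose $m$ divides $e_p$ and $b=\pi^m$ for a uniformizer $\pi$ of $\Zp$. Consider the Lubin--Tate group \cite{LT} with $[\pi](t)=\pi t+t^p$. The invariants of the group $\mu_m$ of $m$-th roots of unity in $\Zp[\![t]\!]$ form a power series ring $\Zp[\![x]\!]$, where $x=\pm\prod_{\zeta\in\mu_m}[\zeta](t)$. Each $[a]$ with $a\in\Zp$ descends to a series in $x$ with linear coefficient $a^m$. In particular, $[\pi]$ descends to a stable Frobenius lift $f_b$, which is postcritically finite by Proposition \ref{prop:commute}. For odd $p$ we have $[\zeta](t)=\zeta t$. We then take $x=t^m$, so that
\begin{equation}\label{eq:model}
f_b(x)=x\bigl(\pi+x^{(p-1)/m}\bigr)^m.
\end{equation}

\begin{prop}\label{prop:local}
Suppose $f$ is postcritically finite, and let $m=v(b)$.
\begin{enumerate}
\item The integer $m$ divides $e_p$, and $b$ is an $m$-th power in $\Zp$.
\item The series $f$ is conjugate to $f_b$ by an invertible series in $x\Zp[\![x]\!]$.
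\item The series $[c]_f$ lies in $\Zp[\![x]\!]$ if and only if $c$ is an $m$-th power in $\Zp$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:pcf}. Here $W$ is a finite subgroup of $\Zp^\times$ and $\gamma\in\Zp^\times$. The element $x$ vanishes to order $|W|$ at $t=1$, so $b=(p\gamma)^{|W|}$. Hence $W=\mu_m$, which proves (1).

The number $b$ determines $W$ and the coset $\gamma W$. It therefore determines $R$, with the actions of $f^*$ and $\varphi$, up to isomorphism. An isomorphism that respects $f^*$ and $\varphi$ respects $\sigma$, so it is defined over $\Zp$. It also respects the Teichm\"uller lift of the residue map, so it fixes the origin. This proves (2).

By (2) and the construction of $f_b$, the series $[a^m]_f$ is integral for $a\in\Zp$. Conversely, suppose that $[c]_f$ is integral and $c\neq0$, and write $c=a^m$ with $a\in K$. The series $L_f(x)$ is a constant multiple of $(\log t)^m$, since both are eigenvectors of $f^*$ with eigenvalue $b$. So $[c]_f$ acts on $K[\![x]\!]$ by $\log t\mapsto a\log t$.

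Applying it to $\sum_{\zeta\in\mu_m}t^\zeta\in R$ shows that $\sum_\zeta t^{a\zeta}\in\OO[\![t-1]\!]$. Applying powers of $t\,d/dt$ and inverting a Vandermonde matrix shows that $t^a$ has bounded coefficients as a series in $t-1$. This forces $a\in\Zp$. Indeed, otherwise $v(a-i)$ is bounded above for $i\in\Z$, and then the valuation of $\binom{a}{j}$ tends to $-\infty$.
\end{proof}

\section{Proof of main result}\label{sec:main}

Let $(\psi_p)$ be a $\lambda$-ring structure on $\Z[\![x]\!]$. If some $\psi_p$ vanishes to order $r\geq2$ at the origin, then comparing leading terms in $\psi_p\circ\psi_\ell=\psi_\ell\circ\psi_p$ gives $b_\ell^r=b_\ell$. Since $\ell\mid b_\ell$, it follows that $b_\ell=0$. So either all the multipliers vanish or none does.

\subsection{Vanishing multipliers}

\begin{proof}[Proof of Main Theorem \ref{thm:main}(1)]
Write $\psi_2=ax^2+\cdots$, where $a$ is odd. Let $\beta=ax+\cdots\in\Q[\![x]\!]$ be its B\"ottcher coordinate, so that $\beta\circ\psi_2=\beta^2$. The only nonzero series in $x\Q[\![x]\!]$ that commute with $x^2$ are the powers of $x$. Hence $\beta\circ\psi_\ell=\beta^{n_\ell}$ with $2\leq n_\ell\leq\ell$, and $\psi_\ell$ has leading coefficient $a^{n_\ell-1}$. In particular, $n_\ell=\ell$ whenever $\ell\nmid a$.

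Suppose a prime $p$ divides $a$, and choose $\ell>p$ with $\ell\nmid a$. For a nonzero series $u=\sum u_ix^i\in x\Zp[\![x]\!]$ and real $r>0$, put
$$w_u(r)=\min_i\,(v_p(u_i)+ir).$$
This function is increasing, concave and piecewise linear, with finitely many breaks. Composition of series corresponds to composition of these functions. So $w=w_{\psi_p}$ and $w'=w_{\psi_\ell}$ commute. The function $w$ is a bijection of $(0,\infty)$ with $w(r)\geq2r$. It has a break, because $p$ divides the leading coefficient of $\psi_p$ but not its coefficient of $x^p$.

For large $r$ we have $w(r)+v_p(a)=n_p(r+v_p(a))$, and similarly for $w'$. Therefore
$$\theta(r)=n_p^{-N}\bigl(w^{\circ N}(r)+v_p(a)\bigr)$$
is independent of $N$ for large $N$. It is an increasing bijection of $(0,\infty)$ with $\theta\circ w=n_p\theta$ and $\theta\circ w'=\ell\theta$. In particular, $w'$ is bijective.

Let $S$ be the set of breaks of the iterates of $w$. It is the union of the backward orbits of the breaks of $w$. Suppose $w'(r)\in S$. Then $w^{\circ N}\circ w'=w'\circ w^{\circ N}$ has a break at $r$ for all large $N$. For large $N$, the point $w^{\circ N}(r)$ lies beyond the breaks of $w'$, so $r\in S$. Thus $\theta(S)$ is stable under division by $\ell$. By Lemma \ref{lem:pigeon}, a positive power of $\ell$ is a power of $n_p$. This is impossible, since $n_p\leq p<\ell$.

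So $a=\pm1$ and $n_\ell=\ell$ for all $\ell$. Solving $\beta\circ\psi_\ell=\beta^\ell$ for the coefficients of $\beta$ requires division only by $\ell$. Taking $\ell=2$ and $\ell=3$ shows that $\beta\in\Z[\![x]\!]$, and $\beta$ is the required isomorphism.
\end{proof}

\subsection{Nonzero multipliers}

\begin{proof}[Proof of Main Theorem \ref{thm:main}(2)]
Fix $p$, and choose $\ell\nmid b_p$. Since $\ell\mid b_\ell$, no positive power of $b_\ell$ is a power of $b_p$. By Proposition \ref{prop:commute}, $\psi_p$ is postcritically finite over $\Zp$. Parts (1) and (3) of Proposition \ref{prop:local} now give admissibility at $p$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main}(3)]
Fix an admissible sequence $(b_p)$. Let $y_p(z)=z+\cdots\in\Qp[\![z]\!]$ be the compositional inverse of the logarithm of $f_{b_p}$. For $c\in\Zp^\times$, put
$$R_p(c)=\Zp[\![y_p(cz)]\!]\subset\Qp[\![z]\!].$$
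By admissibility and Proposition \ref{prop:local}(3), each substitution $z\mapsto b_\ell z$ preserves $R_p(c)$. For $\ell=p$ it is a lift of Frobenius. The same proposition shows that $R_p(c)=R_p(c')$ if and only if $c'/c\in(\Zp^\times)^{m_p}$.

Consider a structure with multipliers $(b_p)$. The $\psi_p$ have a common logarithm $z=L(x)\in\Q[\![x]\!]$. This identifies $\Z[\![x]\!]$ with a subring of $\Q[\![z]\!]$ on which $\psi_\ell$ acts by $z\mapsto b_\ell z$. By Proposition \ref{prop:local}(2), there is an invertible series $h$ over $\Zp$ with $h\circ\psi_p=f_{b_p}\circ h$. If $c_p=h'(0)$, then $h(x)=y_p(c_pz)$, and so $\Zp[\![x]\!]=R_p(c_p)$.

The classes of the $c_p$ determine the subring, because $\Z[\![x]\!]$ consists of the elements of $\Q[\![z]\!]$ that lie in $\Zp[\![x]\!]$ for all $p$. An isomorphism of structures has linear coefficient $\pm1$ and preserves the eigenspace spanned by $z$. So two such subrings are isomorphic as $\lambda$-rings exactly when $z\mapsto\pm z$ carries one to the other. We have obtained an injection from the isomorphism classes to the stated group.

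For surjectivity, let $(c_p)$ be given. We need $x=z+\cdots\in\Q[\![z]\!]$ with $\Zp[\![x]\!]=R_p(c_p)$ for all $p$. Start with the generators $u_p=c_p^{-1}y_p(c_pz)$.

If $p\nmid b_2$, then admissibility gives $b_2^{(p-1)/m_p}\equiv1\bmod p$. Since $|b_2|\geq2$, it follows that $(p-1)/m_p\to\infty$ with $p$. By \eqref{eq:model}, $u_p\equiv z\bmod z^{1+(p-1)/m_p}$ for odd $p$. Hence, for each $j$, the coefficient of $z^j$ in $u_p$ lies in $\Zp$ for almost all $p$.

Suppose inductively that the $u_p$ agree modulo $z^j$ with one rational polynomial, where $j\geq2$. Their coefficients $a_p$ of $z^j$ form a finite ad\`ele, so there is $r\in\Q$ with $r-a_p\in\Zp$ for every $p$. Replace $u_p$ by $u_p+(r-a_p)u_p^j$. The new series generate the same rings and agree modulo $z^{j+1}$ with one rational polynomial. Each of their coefficients is still integral for almost all $p$. The common limit of this process is the required $x$.

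The substitution $z\mapsto b_\ell z$ sends $x$ to an element of $\Q[\![x]\!]$ that lies in every $\Zp[\![x]\!]$. This element lies in $\Z[\![x]\!]$ and is congruent to $x^\ell$ modulo $\ell$. The resulting structure has invariant $(c_p)$.
\end{proof}

We end with Yau's realization question in one variable. Call a structure {\sl topological} if it is isomorphic to $K^0(B)$ for a connected CW complex $B$ with finite skeleta, in such a way that the $x$-adic topology matches the skeletal one.

\begin{cor}
A $\lambda$-ring structure on $\Z[\![x]\!]$ is topological if and only if $b_p=p$ for all $p$, or $b_p=p^2$ for all $p$.
\end{cor}

\begin{proof}
For a topological structure, $\Q\otimes(x)/(x^2)$ is a subquotient of the rational $K$-theory of a skeleton. By the Chern character, $b_p=p^r$ for some $r$ independent of $p$. Admissibility at $2$ gives $r=1$ or $r=2$.

For $r=1$, the unique structure is $K^0(\mathbb{CP}^\infty)$. For $r=2$, let $c=(c_p)\in\prod_p\Zp^\times$. Write $\mathbb A_f$ for the finite ad\`eles, and let $B_c$ be the homotopy pullback of
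$$\prod_p(BS^3)^\wedge_p\longrightarrow K(\mathbb A_f,4)\longleftarrow K(\Q,4),$$
where the first map classifies $c^{-1}$ times the standard generator. This is one of the spaces in the genus of $BS^3$ studied in \cite{Rector}. Its rational cohomology is $\Q[z]$, with $z$ the fundamental class of $K(\Q,4)$.

Put $y(z)=2\cosh\sqrt z-2$, the Chern character of the generator of $K^0(BS^3)$. Since $B_c$ has no odd rational cohomology, the arithmetic square for $K$-theory identifies $K^0(B_c)$ with the ring of elements of $\Q[\![z]\!]$ that lie in $\Zp[\![y(c_pz)]\!]$ for all $p$. Its invariant is therefore $c$ times the invariant of $K^0(BS^3)$. By Main Theorem \ref{thm:main}(3), every structure with $b_p=p^2$ arises in this way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} P. Achinger, J. Witaszek and M. Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021).

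\bibitem{Berger} L. Berger, \emph{Nonarchimedean dynamical systems and formal groups}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1413--1419.

\bibitem{Clauwens} F. J.-B. J. Clauwens, \emph{Commuting polynomials and $\lambda$-ring structures on $\Z[x]$}, J. Pure Appl. Algebra \textbf{95} (1994), 261--269.

\bibitem{DDGHN} H. Dao, A. De Stefani, E. Grifo, C. Huneke and L. N\'u\~nez-Betancourt, \emph{Symbolic powers of ideals}, arXiv:1708.03010.

\bibitem{Debaisieux} M. Debaisieux, \emph{Lubin's conjecture for height-one $p$-adic dynamical systems}, arXiv:2607.03257.

\bibitem{Deligne} P. Deligne, with L. Illusie, \emph{Cristaux ordinaires et coordonn\'ees canoniques}, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{Joyal} A. Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

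\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem{Lubin} J. Lubin, \emph{Nonarchimedean dynamical systems}, Compositio Math. \textbf{94} (1994), 321--346.

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem{Mochizuki} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996).

\bibitem{Notbohm} D. Notbohm, \emph{Maps between classifying spaces and applications}, J. Pure Appl. Algebra \textbf{89} (1993).

\bibitem{Rector} D. L. Rector, \emph{Loop structures on the homotopy type of $S^3$}, Lecture Notes in Math. \textbf{249}, Springer, 1971.

\bibitem{Specter} J. Specter, \emph{The crystalline period of a height one $p$-adic dynamical system over $\Zp$}, arXiv:1501.04611.

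\bibitem{Swanson} I. Swanson, \emph{Linear equivalence of ideal topologies}, Math. Z. \textbf{234} (2000), 755--775.

\bibitem{Wilkerson} C. Wilkerson, \emph{Lambda-rings, binomial domains, and vector bundles over $\mathbf{C}P(\infty)$}, Comm. Algebra \textbf{10} (1982), 311--328.

\bibitem{Yau:Moduli} D. Yau, \emph{Moduli space of filtered $\lambda$-ring structures over a filtered ring}, Int. J. Math. Math. Sci. \textbf{2004}, no.~39, 2065--2084.

\bibitem{Yau:Zx} D. Yau, \emph{On $\lambda$-ring structures over $\Z[\![x]\!]$}.

\bibitem{Yau:Real} D. Yau, \emph{On $\lambda$-rings and topological realization}, arXiv:math/0501515.

\end{thebibliography}

\end{document}
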